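\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{ml}{Main Lemma}
\newtheorem*{md}{Model Example}
\newtheorem*{exa}{Examples}
\newcommand{\La}{\Lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{{\mathcal F}}

\begin{document}

\title{Sums of Discrete Translates in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit Schwartz function whose finite sums of translates, taken without any coefficients, are dense in the real space $L^p(\R)$ for all $1<p<\infty$. The shifts may be restricted to any exponentially small one-sided perturbation of the integers. Previously a function with dense sums of translates was known for $p\ge2$ (Borodin and Konyagin). We also solve the problem in $\ell^p(\Z)$, in general translation-invariant spaces on the line and, for $1<p\le 2$, on second countable locally compact abelian groups.
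\end{abstract}

\section{Introduction}

\noindent{\bf 1. Sums of translates}. Function spaces in this paper are real, unless stated otherwise. We write
\[
\tau_su(x):=u(x-s),\qquad \hat u(t):=\int_\R e^{-2\pi itx}u(x)\,dx .
\]
A {\it sum of translates} of $\g$ is a finite sum
\[
\g(x-s_1)+\dots+\g(x-s_k),
\]
in which the shifts may repeat. If all $s_j$ belong to a set $\La$, we speak of a {\it sum of $\La$-translates}.

Can such sums be dense? This asks for much more than completeness of translates, since the coefficients must be both positive and integer. In $L^1(\R)$ the answer is no: the integral of a sum is an integer multiple of $\int\g$. However, Borodin and Konyagin \cite{BK} proved the following:

\medskip
{\it There is a function whose sums of translates are dense in $L^p(\R)$ for all $2\le p<\infty$, and in $C_0(\R)$.}
\medskip

\noindent They also constructed trigonometric polynomials with positive integer coefficients which tend to zero almost everywhere. The density theorem has analogues, with the same restriction $p\geq2$, in $\ell^p(\Z)$ (Borodin \cite{B2}) and in the Hardy spaces on the half-plane (Dyuzhina \cite{D1}). See \cite{D2} for several variables, \cite{B1,D3} for compact groups, and \cite{BS} for a survey.

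\medskip\noindent{\bf 2. Discrete sets of shifts}. When arbitrary coefficients are allowed, a uniformly discrete set of shifts may suffice. Consider the sets
\begin{equation}\label{pert}
\La=\{\lambda_n=n+a_n,\ n\in\Z\},\qquad 0<|a_n|\le Cr^{|n|},\quad 0<r<1 .
\end{equation}
Olevskii and Ulanovskii \cite{OU} proved:

\medskip
{\it There is a Schwartz function whose $\La$-translates span $L^p(\R)$, for every $1<p<\infty$ and every set $\La$ as in (\ref{pert}).}
\medskip

\noindent Their idea is to give the Fourier transform of the generator ``deep'' zeros at the integers. Then the convolution of the generator with a functional cannot be exponentially small on $\Z$ unless it vanishes on $\Z$, and this can be repeated for all its derivatives. Other methods and more general sets appear in \cite{L,LT}, and Schauder bases of translates for $p\ge2$ were recently found in \cite{FLT}. None of these results restricts the coefficients to be integers.

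\medskip\noindent{\bf 3. Sums of translates for ${\bf 1<p<2}$}. To our knowledge, it has remained open whether the theorems of \cite{BK} and \cite{B2} hold for any $p$ between $1$ and $2$, even with no restriction on the function or on the shifts. For uniformly discrete sets of shifts on the line we know of no result even when $p=2$.

\section{Results}

We shall use the sets (\ref{pert}) with the additional property
\begin{equation}\label{pos}
a_n>0,\quad n\in\Z .
\end{equation}

\begin{theorem}\label{t1}
Let $\g$ be the real Schwartz function defined by
\[
\hat\g(t)=\exp\Big(-t^2-\frac1{\sin^2\pi t}\Big).
\]
If $\La$ satisfies (\ref{pert}) and (\ref{pos}), then the sums of $\La$-translates of $\g$ are dense in $L^p(\R)$ for all $1<p<\infty$, and in $C_0(\R)$.
\end{theorem}

Condition (\ref{pos}) cannot be omitted, see Section 7. Applying the Riesz projection, one gets from Theorem \ref{t1} the result of \cite{D1} for the Hardy spaces $H^p$ in the full range $1<p<\infty$.

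For sequences we also find the critical order of the zero.

\begin{theorem}\label{t2}
Let $\sigma$ be the sequence of Fourier coefficients of the $1$-periodic function $\exp(-|\sin\pi t|^{-\alpha})$. If $\alpha>1$, then the sums of translates of $\sigma$ are dense in $\ell^p(\Z)$ for all $1<p<\infty$, and in $c_0(\Z)$. If $0<\alpha<1$, they are dense in none of these spaces.
\end{theorem}

The value $\alpha=1$ is not considered here. In the last section we give necessary and sufficient conditions for the existence of a function with dense sums of translates in general spaces on $\R$, and on groups.

The proof of Theorem \ref{t1} rests on the idea of \cite{OU}. We show that in their uniqueness theorem the hypothesis ``zero on $\La$'' can be replaced by ``non-negative on $\La$'', and also by ``integer on $\La$''. By duality, the first statement gives approximation with positive coefficients, and the second with integer ones. The deep zeros are then used once more, to round positive coefficients upwards at a small cost.

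\section{Convolutions with Deep Zeros}

Let $S$ be the real Schwartz space. Its topology is given by the norms
\[
N_m(u):=\max_{j\le m}\,\sup_{t\in\R}\,(1+|t|)^m|\hat u^{(j)}(t)|,\qquad m=0,1,\dots
\]
The letter $C$ stands for constants which do not depend on the running variables. Given a set (\ref{pert}), we fix $\rho\in(r,1)$. For $u\in S$ we have
\begin{equation}\label{tr}
N_m(\tau_su)\le C_m(1+|s|)^mN_m(u),\qquad N_m(\tau_{\lambda_n}u-\tau_nu)\le C\rho^{|n|}.
\end{equation}
The second inequality follows by integrating the first one, written for $u'$, between $n$ and $\lambda_n$. Put $d(t):={\rm dist}(t,\Z)$.

\begin{definition}
A function $\g\in S$ belongs to the class $K$ if there are $\alpha>1$ and $\kappa>0$ such that
\begin{equation}\label{dz}
|\hat\g^{(j)}(t)|\le C_j\exp\big(-\kappa|t|-\kappa\, d(t)^{-\alpha}\big),\qquad t\in\R,\quad j=0,1,\dots
\end{equation}
The class $\F$ consists of all functions
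\begin{equation}\label{F}
F(s)=\langle h,\tau_s\g\rangle,\quad s\in\R,
\end{equation}
where $\g\in K$ and $h$ is a real tempered distribution.
\end{definition}

The function in Theorem \ref{t1} satisfies (\ref{dz}) with $\alpha=2$.

The approximation will take place in the following space, a version of which was used by Lev \cite{L}:
\[
E:=\{u\in S:\ \hat u^{(j)}(n)=0\ \mbox{ for all } n\in\Z,\ j\ge0\}.
\]
It is closed in $S$, is invariant under translations, and contains $K$.

\begin{lemma}\label{l1}
Let $F\in\F$ be given by (\ref{F}).

(a) $F'\in\F$, and every finite real linear combination of integer translates of $F$ belongs to $\F$.

(b) $F$ is real-analytic on $\R$ and has at most polynomial growth.

(c) If $F=0$ and $\hat\g$ has no zeros outside $\Z$, then $h$ annihilates $E$.
\end{lemma}

\begin{proof}
(a) The function $-\g'$ belongs to $K$, and so do the finite real linear combinations of the functions $\tau_n\g$.

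(b) Choose $m$ with $|\langle h,u\rangle|\le CN_m(u)$ for all $u\in S$. By (\ref{dz}),
\[
N_m(\g^{(j)})\le C(2\pi)^j(j+1)^m\sup_t(1+|t|)^{j+m}e^{-\kappa|t|}\le CB^jj!
\]
for some $B$. Hence $|F^{(j)}(s)|\le C(1+|s|)^mB^jj!$.

(c) Let $u\in S$ be such that $\hat u$ has compact support disjoint from $\Z$. Define $\psi\in S$ by $\hat\psi=\hat u/\hat\g$. Then $u=\int\psi(s)\tau_s\g\,ds$, and so $\langle h,u\rangle=\int\psi F=0$.

It remains to note that such functions are dense in $E$. If $u\in E$, Taylor's formula gives $|\hat u^{(j)}(t)|\le C_{j,N}\,d(t)^N(1+|t|)^{-N}$ for all $j,N$. Multiply $\hat u$ by an even smooth compactly supported function which vanishes for $d(t)<\e$, equals $1$ on the set $\{d(t)>2\e,\ |t|<1/\e\}$, and has $j$-th derivative $O(\e^{-j})$. The product tends to $\hat u$ in the Schwartz topology as $\e\to0$.
\end{proof}

\section{Small Polynomials with Positive Coefficients}

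We need polynomials with non-negative coefficients, the extreme ones equal to $1$, which are small on the unit circle away from the point $1$. The Dolph--Chebyshev polynomials \cite{Do} have these properties. Given $\alpha>1$, fix $\beta$ and $\gamma$ with
\[
\frac1{1+\alpha}<\beta<\frac12,\qquad 0<\gamma<1-2\beta .
\]

\begin{lemma}\label{l2}
There are polynomials $D_k(z)=\sum_{l=0}^kc_{kl}z^l$, $k=0,1,\dots$, such that
\[
c_{kl}\ge0,\qquad c_{k0}=c_{kk}=1,\qquad D_k(1)\le2\exp(2k^{1-\beta}),
\]
and for every $j\ge0$ and $\kappa>0$,
\begin{equation}\label{Dk}
\Big|\frac{d^j}{dt^j}D_k(e^{2\pi it})\Big|\exp\big(-\kappa\,d(t)^{-\alpha}\big)\le C_{j,\kappa}\exp(-k^\gamma),\qquad t\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Set $D_0=1$. For $k\ge1$ put $\delta=k^{-\beta}/3$, $x=1/\cos\pi\delta\in(1,2]$, and
\[
D_k(e^{2\pi it}):=2x^{-k}e^{\pi ikt}\,T_k(x\cos\pi t),
\]
where $T_k$ is the Chebyshev polynomial. Since $T_k$ has the parity of $k$ and leading coefficient $2^{k-1}$, this defines a polynomial of degree $k$ with $c_{k0}=c_{kk}=1$.

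Consider the set of linear combinations of $T_0(y),T_1(y),\dots$ with non-negative coefficients. It is invariant under multiplication by $y$ and under differentiation, because
\[
2yT_l(y)=T_{l+1}(y)+T_{|l-1|}(y),\qquad T_l'(\cos\theta)=l\sum_{j=0}^{l-1}\cos(l-1-2j)\theta .
\]
So it contains the polynomial $T_k(xy)=\sum_j(x-1)^jy^jT_k^{(j)}(y)/j!$. This shows that $c_{kl}\ge0$. The explicit formula for $T_k(x)$, $x>1$, gives
\[
D_k(1)=(1+\sin\pi\delta)^k+(1-\sin\pi\delta)^k\le2\exp(2k^{1-\beta}).
\]

If $d(t)\ge\delta$, then $|x\cos\pi t|\le1$. By Markov's inequality, $|T_k^{(j)}|\le k^{2j}$ on $[-1,1]$. Hence the derivative in (\ref{Dk}) is at most
\[
C_jk^{2j}\cos^k\pi\delta\le C_jk^{2j}\exp(-k^{1-2\beta}/9).
\]
If $d(t)<\delta$, the left side of (\ref{Dk}) is at most $(2\pi k)^jD_k(1)\exp(-\kappa k^{\alpha\beta})$. Since $\alpha\beta>1-\beta>1-2\beta>\gamma$, in both cases (\ref{Dk}) follows.
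\end{proof}

The coefficients $c_{kl}$ grow subexponentially in $k$. This allows us to pass from $\Z$ to $\La$.

\begin{lemma}\label{l3}
Let $\g$ satisfy (\ref{dz}) and let $\La$ satisfy (\ref{pert}). Then for every $m$, all integers $n\ge2k\ge0$ and either choice of sign,
\[
N_m\Big(\sum_{l=0}^kc_{kl}\,\tau_{\lambda_{\pm(n-l)}}\g\Big)\le C(1+n)^m\exp(-k^\gamma).
\]
\end{lemma}

\begin{proof}
Replace each $\lambda_j$ by $j$. The sum becomes the translate by $\pm n$ of the function with Fourier transform $\hat\g(t)D_k(e^{\pm2\pi it})$. For it the estimate follows from (\ref{tr}), (\ref{dz}) and (\ref{Dk}). Since $n-l\ge k$, by (\ref{tr}) the error of the replacement is at most $CD_k(1)\rho^k\le C\exp(-k^\gamma)$.
\end{proof}

\section{Rounding Upwards}

For $n\in\Z$ let $k=\lfloor|n|/2\rfloor$, and define a sequence $b^n$ on $\Z$ by
\[
b^n_{\pm(|n|-l)}:=c_{kl},\qquad 0\le l\le k,
\]
where $\pm$ is the sign of $n$, and the other coordinates are zero. Then
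\begin{equation}\label{b}
b^n\ge0,\qquad b^n_n=1,\qquad b^n_j=0\ \mbox{ if } j\ne n,\ |j|\ge|n| .
\end{equation}
Inequalities between sequences are understood coordinatewise.

Let $c$ be a finitely supported real sequence and $N\ge-1$. By (\ref{b}), treating the indices in decreasing order of $|n|$, we find numbers $\theta_n\in[0,1)$, only finitely many of them non-zero, such that the sequence
\begin{equation}\label{round}
c':=c+\sum_{|n|>N}\theta_nb^n\quad\mbox{satisfies}\quad c'_n\in\Z,\ \ |n|>N .
\end{equation}
Rounding by small monic polynomials, followed by the pigeonhole principle, is a classical device in approximation by polynomials with integer coefficients, see \cite{Fe}. The point here is that $c'\ge c$, which lets us keep track of positivity.

\begin{lemma}\label{l4}
Let $v_n$, $n\in\Z$, be vectors in a real normed space. For a finitely supported sequence $c$ put $Vc:=\sum c_nv_n$. Assume that

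(i) $\sum_n\|Vb^n\|<\infty$;

(ii) each vector $-v_l$ is a limit of vectors $Vc$ with $c\ge0$.

\noindent Then each $-v_l$ is a limit of vectors $V\nu$, where $\nu$ has non-negative integer coordinates.
\end{lemma}

\begin{proof}
Fix $l$ and $\e>0$. Choose $N\geq0$ with $\sum_{|n|>N}\|Vb^n\|<\e$. We construct finitely supported sequences $0=c^0\le c^1\le c^2\le\dots$ such that
\[
\|Vc^j+jv_l\|<2\e,\qquad c^j_n\in\Z\ \mbox{ for } |n|>N .
\]
Suppose $c^{j-1}$ is chosen. By (ii), the vector $-Vc^{j-1}-jv_l$ lies within $\e$ of some $Vc$ with $c\ge0$. Let $c^j$ be the result of applying (\ref{round}) to $c^{j-1}+c$. It has the required properties.

Take $0<\eta<1/2$ with $\eta\sum_{|n|\le N}\|v_n\|<\e$. By the pigeonhole principle, there are $i<j$ such that each of the numbers $c^j_n-c^i_n$, $|n|\le N$, is within $\eta$ of an integer. Let $\nu_n$ be the integer nearest to $c^j_n-c^i_n$, $n\in\Z$. Then $\nu\ge0$ and
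\[
\|V\nu+(j-i)v_l\|<5\e .
\]
It remains to increase $\nu_l$ by $j-i-1$.
\end{proof}

Here is the simplest application. For a sequence $c$ we write $\hat c(t):=\sum c_ne^{2\pi int}$, and $\delta_n$ denotes the $n$-th unit vector.

\begin{md}
Let $\alpha>1$, and define the sequence $\psi$ by $\hat\psi(t)=\exp(-\frac12|\sin\pi t|^{-\alpha})$. Then
\begin{equation}\label{A}
A:=\sum_n\|b^n*\psi\|_1<\infty,
\end{equation}
and for every $\e>0$ there is a finitely supported integer sequence $q\ge\delta_0$ with $\|q*\psi\|_1<\e$.
\end{md}

\begin{proof}
Every derivative of $\hat\psi$ is $O(\exp(-\kappa d(t)^{-\alpha}))$ for some $\kappa>0$. The $\ell^1$-norm is translation invariant, and $\|c\|_1\le C(\|\hat c\|_\infty+\|\hat c''\|_\infty)$. So (\ref{Dk}) gives $\|b^n*\psi\|_1\le C\exp(-\lfloor|n|/2\rfloor^\gamma)$, and (\ref{A}) follows.

Apply Lemma \ref{l4} to the vectors $v_n=\tau_n\psi$ in $\ell^1$. Condition (ii) holds, since $b^n-\delta_n\ge0$ and
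\[
\tau_{l-n}\big((b^n-\delta_n)*\psi\big)\to-\tau_l\psi,\qquad n\to\infty .
\]
Take $q=\nu+\delta_0$, where $\|\nu*\psi+\psi\|_1<\e$.
\end{proof}

In particular, {\it there are non-zero polynomials with non-negative integer coefficients which tend to zero uniformly on every closed arc of the unit circle not containing the point $1$}. This strengthens the almost everywhere convergence obtained in \cite{BK}.

\section{Uniqueness Theorem for the Class $\F$}

\begin{theorem}\label{t3}
Let $\La$ satisfy (\ref{pert}) and let $F\in\F$. Each of the following conditions implies $F=0$:

(a) $F(\lambda_n)=0$ for all large $|n|$;

(b) $\La$ satisfies (\ref{pos}), and $F(\lambda_n)\ge0$ for all large $|n|$;

(c) $F(\lambda_n)\in\Z$ for all $n$.
\end{theorem}

Part (a) is essentially Theorem 2 of \cite{OU}. We obtain it together with (b), from a one-sided form of the main step of that paper.

\begin{ml}
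Let $F\in\F$ and $0<\rho<1$. If $F(n)\ge-C\rho^{|n|}$ for all $n\in\Z$, then $F|_\Z=0$.
\end{ml}

\begin{proof}
Let $F$ be given by (\ref{F}). Take $\chi\in S$ with $\chi\ge0$, $\chi(0)=1$, and $\hat\chi$ supported by $[-1,1]$. For an integer $k\ge0$ and $0<\e<1/2$ put
\[
u_\e:=\sum_{n\in\Z}n^k\chi(\e n)\,\tau_n\g .
\]
By (\ref{tr}) the series converges in $S$. The Poisson formula gives
\[
\hat u_\e(t)=\hat\g(t)\Big(\frac i{2\pi}\Big)^k\e^{-k-1}\sum_{l\in\Z}\hat\chi^{(k)}\Big(\frac{t+l}\e\Big).
\]
The last sum vanishes for $d(t)>\e$, and its $j$-th derivative is $O(\e^{-j})$. By (\ref{dz}), $u_\e\to0$ in $S$. Applying $h$, we get
\begin{equation}\label{mom}
\lim_{\e\to0}\sum_nn^k\chi(\e n)F(n)=0,\qquad k=0,1,\dots
\end{equation}

Write $F=F^+-F^-$, so that $0\le F^-(n)\le C\rho^{|n|}$. For even $k$, (\ref{mom}) and Fatou's lemma yield
\[
\sum_nn^kF^+(n)\le\sum_nn^kF^-(n).
\]
Take $\theta>0$ with $e^\theta\rho<1$, multiply by $\theta^k/k!$ and sum over the even $k$:
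\[
\sum_nF^+(n)\cosh\theta n\le\sum_nF^-(n)\cosh\theta n<\infty .
\]
Thus $F(n)$ decays exponentially, and the function $R(t):=\sum F(n)e^{2\pi int}$ is analytic on $\R$. Now (\ref{mom}) says that all derivatives of $R$ vanish at the origin. Hence $R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}, (a) and (b)]
We show by induction that $F^{(j)}|_\Z=0$ for all $j\ge0$. Assume this for all orders less than $j$. By Taylor's formula,
\[
F(\lambda_n)=F^{(j)}(\xi_n)\,a_n^j/j!,\qquad |\xi_n-n|\le|a_n| .
\]
In both cases (a) and (b) it follows that $F^{(j)}(\xi_n)\ge0$ for large $|n|$. Since $F^{(j+1)}$ has polynomial growth, we get $F^{(j)}(n)\ge-C\rho^{|n|}$ for all $n$. The Main Lemma, applied to $F^{(j)}$, completes the induction step. As $F$ is analytic, $F=0$.
\end{proof}

For part (c) we need two classical facts, see \cite[Ch.~I]{Sa}.

\medskip
{\it Kronecker's criterion}: a power series $\sum_{n\ge0}y_nz^n$ represents a rational function if $\det(y_{i+j})_{i,j=0}^N=0$ for all large $N$.

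{\it Fatou's theorem}: a rational function with integer Taylor coefficients at the origin is a quotient of two coprime polynomials with integer coefficients, the denominator being equal to $1$ at the origin.
\medskip

\noindent The estimate of Hankel determinants below follows the usual proof of the P\'olya--Carlson theorem. For a related effect of a deep zero on finitely valued stationary sequences, see \cite{BSW}.

\begin{proof}[Proof of Theorem \ref{t3}, (c)]
Put $y_n:=F(\lambda_n)\in\Z$. This sequence has polynomial growth, and
\[
e_n:=y_n-F(n)=O(\rho^{|n|}).
\]

{\it Step 1.} Consider the matrix $(y_{i+j})_{i,j=0}^N$. Replace its $i$-th row by the combination of the rows $i,i-1,\dots,i-k$ with the coefficients $c_{k0},\dots,c_{kk}$, where $k=\lfloor i/2\rfloor$. This is multiplication by a triangular matrix with unit diagonal, so the determinant is preserved. By Lemma \ref{l3}, for some $m$ the new entries satisfy
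\[
\Big|\sum_{l=0}^kc_{kl}\,y_{i+j-l}\Big|\le C(1+2N)^m\exp(-\lfloor i/2\rfloor^\gamma).
\]
So the absolute value of the determinant is at most
\[
(N+1)!\,\big(C(1+2N)^m\big)^{N+1}\exp\Big(-\sum_{i=0}^N\lfloor i/2\rfloor^\gamma\Big).
\]
The last sum has the order $N^{1+\gamma}$, so this bound tends to zero. Being an integer, the determinant vanishes for large $N$.

Hence $\sum_{n\ge0}y_nz^n$ is a rational function. Let $B$ be its denominator given by Fatou's theorem. The series converges for $|z|<1$, so the zeros of $B$ lie in $|z|\ge1$. Their product has modulus at most $1$, since $B(0)=1$ and the leading coefficient is an integer. Therefore they all lie on the unit circle.

The same argument applies to $\sum_{n\ge0}y_{-n}z^n$. Combining the two resulting recurrences, we obtain a non-zero real polynomial $\sum Q_lz^l$, all of whose zeros lie on the unit circle, such that
\begin{equation}\label{rec}
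\sum_lQ_l\,y_{n+l}=0\quad\mbox{for all large } |n| .
\end{equation}

{\it Step 2.} The function $F_1(s):=\sum_lQ_lF(s+l)$ belongs to $\F$. By (\ref{rec}), $F_1(n)=O(\rho^{|n|})$. So $F_1|_\Z=0$ by the Main Lemma, and it follows that the sequence $e_n$ also satisfies (\ref{rec}). Thus on each of two half-lines, $e_n$ is a finite sum of terms $p_\zeta(n)\zeta^n$, with polynomials $p_\zeta$ and $|\zeta|=1$. Such a sum tends to zero only if it is identically zero. We conclude that
\[
F(\lambda_n)=F(n)\quad\mbox{for all large } |n| .
\]

{\it Step 3.} By Rolle's theorem, for all large $|n|$ the derivative $F'$ has a zero strictly between $n$ and $\lambda_n$. These zeros belong to a set of the form (\ref{pert}), so $F'=0$ by part (a). Then $F$ is constant, and the Main Lemma applied to $F$ or $-F$ gives $F=0$.
\end{proof}

\section{Proofs of Theorems 1 and 2}

We shall use the following theorem of Banaszczyk \cite{Ba}:

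\medskip
{\it Let $H$ be a closed additive subgroup of a real nuclear Fr\'echet space, and let $u\notin H$. Then there is a continuous linear functional $h$ with $h(H)\subset\Z$ and $h(u)\notin\Z$.}
\medskip

\noindent It applies to $E$, which is a closed subspace of the nuclear Fr\'echet space $S$. We first prove density in this space.

\begin{theorem}\label{t4}
Let $\g\in K$ be such that $\hat\g$ has no zeros outside $\Z$, and let $\La$ satisfy (\ref{pert}).

(i) The finite sums of the functions $\pm\tau_\lambda\g$, $\lambda\in\La$, are dense in $E$.

(ii) If $\La$ also satisfies (\ref{pos}), then the sums of $\La$-translates of $\g$ are dense in $E$.
\end{theorem}

\begin{proof}
Put $v_n:=\tau_{\lambda_n}\g$. Every continuous linear functional $h$ on $E$ extends to a real tempered distribution. It then defines a function $F\in\F$ by (\ref{F}), and $F(\lambda_n)=\langle h,v_n\rangle$. By Lemma \ref{l1}(c), $F\neq0$ if $h$ is non-zero on $E$.

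(i) If the group generated by the vectors $v_n$ is not dense, Banaszczyk's theorem gives a non-zero functional with $F(\lambda_n)\in\Z$ for all $n$. This contradicts Theorem \ref{t3}(c).

(ii) The cone $\{Vc:c\ge0\}$ is dense in $E$. Otherwise the Hahn--Banach theorem gives a non-zero functional with $F(\lambda_n)\ge0$ for all $n$, contrary to Theorem \ref{t3}(b). Further, by Lemma \ref{l3},
\[
\sum_nN_m(Vb^n)\le C\sum_n(1+|n|)^m\exp(-\lfloor|n|/2\rfloor^\gamma)<\infty .
\]
So Lemma \ref{l4} applies to each of the norms $N_m$. It shows that every $-v_l$ lies in the closure of the set of sums of $\La$-translates. This closure is therefore a group, and by (i) it equals $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Convergence in $S$ implies convergence in $L^p$ and in $C_0$. By Theorem \ref{t4}, it suffices to check that $E$ is dense in these spaces. Let $h$ annihilate $E$, where $h\in L^{p'}$, $p'=p/(p-1)$, or $h$ is a finite measure. Then $\hat h$ is supported by $\Z$. If $\hat\chi$ is smooth and supported by an interval of length less than $1$, then $h*\chi$ is a polynomial times an exponential. It belongs to $L^{p'}$ or to $L^1$, so it is zero. Hence $h=0$.
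\end{proof}

\noindent{\bf Remark}. Theorem \ref{t1} fails if $0<(-1)^na_n<1$ for all $n$. Take a non-zero $g\in S$ with $\hat g$ supported by $[-1/8,1/8]$, and put $F(s)=g^2(s)\sin\pi s$. The support of $\hat F$ is compact and disjoint from $\Z$, so $F$ has the form (\ref{F}) with a non-zero $h\in S$. Since $F(\lambda_n)\ge0$, all sums of $\La$-translates lie in the half-space $\{u:\int hu\ge0\}$.

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\alpha>1$. In the notation of the Model Example, $\sigma=\psi*\psi$. Given $\e>0$, take $q$ from that example. Then $\|q*\sigma\|_1\le\e\|\psi\|_1$ and $q\ge\delta_0$. It follows that $-\sigma$ and its translates are limits of sums of translates of $\sigma$. So it suffices to prove that the integer combinations of translates are dense.

The sequences $c*q*\sigma$, with $c$ real and finitely supported, are dense in $\ell^p$ and in $c_0$. Indeed, if $h$ in the dual space annihilates them, then the distribution $\hat h$ on the circle is supported by the finite zero set of $\hat q\hat\sigma$. Since $h_n\to0$, this forces $h=0$.

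Now apply (\ref{round}) to $c$ with $N=-1$. The sequence $c'*q$ has integer coordinates, and by (\ref{A}),
\[
\|c'*q*\sigma-c*q*\sigma\|_1\le\|q*\psi\|_1\sum_n\|b^n*\psi\|_1\le A\e .
\]
Since $A$ does not depend on $\e$, the first statement is proved.

Let $0<\alpha<1$. The function $g(z):=\exp(-M(1-z)^{-\alpha})$, $M>0$, is analytic and bounded in the unit disc, and
\[
|g(z)|\le\exp\big(-M\cos(\pi\alpha/2)\,|1-z|^{-\alpha}\big).
\]
For large $M$ the quotient $g(e^{2\pi it})/\hat\sigma(t)$ is infinitely smooth, so it equals $\hat w$ for a complex sequence $w\in\ell^1$. Then $\sigma*w$ is the sequence of Taylor coefficients of $g$. Let $\nu\neq0$ be a finitely supported integer sequence, and let $n$ be the least index with $\nu_n\ne0$. We have $(\nu*\sigma*w)_n=\nu_ne^{-M}$, whence
\[
\|\nu*\sigma\|_\infty\ge e^{-M}/\|w\|_1 .
\]
So small non-zero sequences cannot be approximated.
\end{proof}

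\section{Extensions}

\noindent{\bf 1. Other spaces on the line}. Let $X$ be a real Banach space in which $S$ is continuously and densely embedded, and assume that each translation extends to a bounded operator on $X$. If all real shifts are allowed, the obstruction seen in $L^1$ is the only one.

\begin{theorem}\label{t5}
An element of $X$ with dense sums of translates exists if and only if the functional $u\mapsto\int u$ on $S$ is unbounded in the norm of $X$. One Schwartz function serves for all such spaces.
\end{theorem}

\begin{proof}
If the integral extends continuously to $X$, the extension is non-zero and translation invariant. Its values on the sums of translates of a given element form a discrete set, so these sums are not dense.

Suppose the integral is unbounded. Let $E_0$ be the closed subspace of those $u\in S$ for which $\hat u$ has a zero of infinite order at the origin. It is dense in $X$. Indeed, a non-zero element of $X^*$ which annihilates $E_0$ is a polynomial, and by taking finite differences we would get a non-zero constant in $X^*$.

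It remains to find $f\in E_0$ whose sums of translates are dense in $E_0$. Let $E_{00}$ be the set of $u\in S$ such that $\hat u$ has compact support not containing the origin. It is dense in $E_0$. For $u\in E_{00}$, $m\ge0$ and $\e>0$, let $U$ be the set of $f\in E_0$ for which some sum of translates is within $\e$ of $u$ in the norm $N_m$. This set is open. By separability and Baire's theorem, it suffices to show that it is dense.

Take $f_0\in E_{00}$, and choose $L$ so that $\hat f_0$ and $\hat u$ are supported inside $(-L,L)$. With $\g$ from Theorem \ref{t1} and a complex number $\zeta\ne0$, define $f\in E_0$ by
\[
\hat f(t):=\hat f_0(t)+\zeta\hat\g(t/L),\qquad \hat f(-t):=\overline{\hat f(t)},\qquad t\ge0 .
\]
Then $f\to f_0$ as $\zeta\to0$. The smooth curve $-\hat f_0(t)/\hat\g(t/L)$, $0<t<L$, has zero area. If $\zeta$ is not on this curve, then $\hat f$ has no zeros outside $L\Z$, and $f(x/L)$ satisfies the assumptions of Theorem \ref{t4}. Since $u(x/L)\in E$, that theorem gives $f\in U$.
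\end{proof}

\begin{exa}
For $1<p<\infty$, a function with dense sums of translates exists in $L^p(\R,(1+|x|)^a\,dx)$ if and only if $a\le p-1$. The function constructed in the proof also serves for the real Hardy space $H^1(\R)$ and for the space of integrable functions with zero mean, since $E_0$ is continuously and densely embedded in both.
\end{exa}

\noindent{\bf 2. Groups}. Let $G$ be a second countable locally compact abelian group with Haar measure, and put $nG:=\{ng:g\in G\}$.

\begin{theorem}\label{t6}
Let $1<p\le2$. A function with dense sums of translates in $L^p(G)$ exists if and only if none of the subgroups $nG$, $n=1,2,\dots$, has compact closure. This condition is also sufficient for $2<p<\infty$.
\end{theorem}

Thus such a function exists on $\R^d$, on $\Z^d$ and on the $2$-adic numbers. For $p\le2$ there is none on the infinite direct sum of copies of $\Z/2\Z$.

\begin{proof}
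Call $f$ {\it cyclic} if its translates span $L^p(G)$. There is a real function $f_*\in L^1\cap L^p$ with $\hat f_*>0$ everywhere. One may take a rapidly convergent series, with positive coefficients, of the functions $\chi_j(x)*\chi_j(-x)$, where $\chi_j$ is a continuous compactly supported approximate identity. By Wiener's Tauberian theorem, $f_*$ is cyclic.

{\it Necessity.} Suppose that $nG$ has compact closure, and that the sums of translates of $f$ are dense. Approximating $f_*$ and using the Hausdorff--Young inequality, we see that $\hat f\ne0$ almost everywhere. Approximating $f/2$, we find finite sums
\[
P_k(\xi)=\sum_j\overline{\xi(x_{kj})},\qquad x_{kj}\in G,
\]
which tend to $1/2$ for almost every character $\xi$.

The group $\Gamma=\{\xi:\xi^n=1\}$ is the annihilator of a compact subgroup. So it is open and has positive measure. For $a\in(\Z/n\Z)^\times$ the map $\xi\mapsto\xi^a$ is an automorphism of $\Gamma$ of finite order, and hence preserves the measure. Therefore there is $\xi\in\Gamma$ with $P_k(\xi^a)\to1/2$ for all such $a$. The product $\prod_aP_k(\xi^a)$ then tends to a number in $(0,1)$. But this product is the norm of an algebraic integer of the $n$-th cyclotomic field, so it belongs to $\Z$. This is a contradiction.

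{\it Sufficiency.} Let $Y$ be the closure in $L^p(G)$ of the set of cyclic functions. Given $u\in L^p(G)$ and $\e>0$, the set of elements of $Y$ which have a sum of translates within $\e$ of $u$ is open in $Y$. By Baire's theorem it suffices to prove that it is dense. Fix a cyclic $f$, and choose real $s_i$ and $x_i\in G$ with
\[
\Big\|\sum_{i=1}^Ls_i\tau_{x_i}f-u\Big\|_p<\e/2 .
\]

Let $0<\eta<1$. By Theorem \ref{t2}, some sum of translates $w=q*\sigma$ is within $\eta$ of $\delta_0$ in $\ell^p$. The closure of the set of sums of translates of $w$ contains $q*\ell^p$, which is dense because $\hat q$ has finitely many zeros. So there are finitely supported non-negative integer sequences $\nu^i$ with
\begin{equation}\label{w}
\|w-\delta_0\|_p<\eta,\qquad \|\nu^i*w-s_i\delta_0\|_p<\eta,\quad 1\le i\le L .
\end{equation}
These inequalities survive small changes of $w$. Truncate $w$, and then replace $w_n$ by $\theta^nw_n$ with a suitable $\theta$ close to $1$. In this way we may assume that $w$ is finitely supported and $\hat w$ has no zeros. Let $[-N,N]$ contain $0$ and the supports of $w$ and of all $\nu^i*w$.

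For every compact set $W\subset G$ there is $g\in G$ with $ng\notin W$ for $1\le n\le2N$. Otherwise $(2N)!\,G$ would be covered by the compact sets $((2N)!/n)W$, $1\le n\le 2N$. Write $f$ as the sum of its restriction to a compact set and a remainder of norm at most $\|f\|_p/(2N+1)$. Choose $g$ so that the translates of this compact set by $ng$, $|n|\le N$, are disjoint. Then
\begin{equation}\label{disj}
\Big\|\sum_{|n|\le N}c_n\tau_{ng}f\Big\|_p\le2\|c\|_p\|f\|_p\quad\mbox{for all } c .
\end{equation}

Put $f_1:=\sum_nw_n\tau_{ng}f$. By Wiener's lemma $w$ is invertible in $\ell^1(\Z)$, so $f_1$ is cyclic. By (\ref{w}) and (\ref{disj}),
\[
\|f_1-f\|_p\le2\eta\|f\|_p,\qquad
\Big\|\sum_{i,n}\nu^i_n\,\tau_{x_i+ng}f_1-\sum_is_i\tau_{x_i}f\Big\|_p\le2L\eta\|f\|_p .
\]
For small $\eta$, the function $f_1$ is as close to $f$ as we wish and has a sum of translates within $\e$ of $u$. The theorem is proved.
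\end{proof}

\end{document}
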